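\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Der}{\operatorname{Der}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lotimes}{\otimes^{\operatorname{L}}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\theoremstyle{definition}
\newtheorem{chunk}[subsection]{}

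\numberwithin{equation}{subsection}

\begin{document}

\title[Injective dimension of cotangent modules]{Injective dimension of differentials, conormal modules, and Koszul homology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is proved that a reduced local algebra, essentially of finite type over a field of characteristic zero, is Gorenstein when its module of K\"ahler differentials has finite injective dimension. The reason is that the differentials of a singular algebra are never a tensor product of two non-cyclic modules. We also give partial answers, in characteristic zero, to the corresponding questions about the conormal module, due to Holanda and Miranda-Neto, and about the first Koszul homology, due to Gheibi and Kimura. The former is answered for reduced rings that are quasi-homogeneous in codimension one; these include seminormal rings, affine semigroup rings, and subspace arrangements. The latter is answered for generically Gorenstein quotients of regular rings when the Koszul homology is maximal Cohen-Macaulay. In both cases the main step is the construction of a connection on the canonical module.
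\end{abstract}

\maketitle

\section*{Introduction}

Three modules record the first few terms of the cotangent complex of a quotient $S=R/I$ of a regular local ring: the K\"ahler differentials, the conormal module $I/I^2$, and the first Koszul homology $\hh_1(I)$ of a minimal generating set of $I$. Conjectures of Vasconcelos~\cite{Vasconcelos:1978} have led to a good deal of work on their projective dimensions; see \cite{Avramov/Herzog:1994,Briggs:2022}. This paper is about their injective dimensions.

Over a Gorenstein local ring a module has finite injective dimension exactly when it has finite projective dimension. What has to be decided, therefore, is whether these modules can have finite injective dimension when $S$ is \emph{not} Gorenstein. For the differentials of a reduced algebra in characteristic zero we obtain a complete answer.

\begin{theorema}
\label{intro:differentials}
Let $S$ be a reduced local algebra, essentially of finite type over a field $k$ of characteristic zero. If the injective dimension of $\Omega_{S/k}$ is finite, then $S$ is Gorenstein.
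\end{theorema}

We know of no earlier result of this kind. The statement fails without the hypothesis that $S$ is reduced; see \ref{ch:example}. Together with known results on projective dimension, it implies that $S$ is complete intersection if it is graded or has dimension one. The proof rests on a property of differentials that involves no homological algebra: If $S$ is singular, then $\Omega_{S/k}$ is not the tensor product of two non-cyclic modules.

For the conormal module, Holanda and Miranda-Neto~\cite[Question~5.18]{Holanda/Miranda-Neto} ask if finite injective dimension forces $I$ to be generated by a regular sequence; see also Asgharzadeh~\cite[\S5]{Asgharzadeh}. We call a local ring a \emph{quasi-homogeneous curve} if its completion is isomorphic to that of a reduced, one-dimensional, finitely generated, positively graded algebra over a field, taken at the homogeneous maximal ideal.

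\begin{theorema}
\label{intro:conormal}
Let $R$ be a regular local ring containing $\mathbb Q$ and $S=R/I$. Assume that for each prime $\fp$ of $S$ of height at most one, $S_\fp$ is Gorenstein or a quasi-homogeneous curve. If the injective dimension of the $S$-module $I/I^2$ is finite, then $I$ is generated by a regular sequence.
\end{theorema}

The closest earlier work is by Gheibi and Kimura~\cite{Gheibi/Kimura}. With no assumption on the characteristic, they answer the question for licci ideals, for monomial ideals, and under numerical conditions on the number of generators of $I$. When $S$ is a normal domain they prove that $\height I+1$ annihilates the canonical class, and so obtain the answer when the class group is torsion-free. In characteristic zero Theorem~\ref{intro:conormal} removes the condition on the class group. It also applies to many rings that are not normal, among them all excellent seminormal rings, affine semigroup rings, unions of linear subspaces, and coordinate rings of finite sets of points.

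The first Koszul homology behaves differently: Kunz~\cite{Kunz:1974} proved that it is the canonical module when $S$ is Cohen-Macaulay and $I$ is minimally generated by $\height I+1$ elements. Gheibi and Kimura~\cite[\S3]{Gheibi/Kimura} ask if this is the only way for a nonzero $\hh_1(I)$ to have finite injective dimension. They verify that it is when $I$ has height two, when it has at most $\height I+2$ generators, and when $\hh_1(I)$ is isomorphic to the canonical module. The next result deals with direct sums of any number of copies of that module.

\begin{theorema}
\label{intro:koszul}
Let $R$ be a regular local ring containing $\mathbb Q$, and let $S=R/I$ be generically Gorenstein. If $\hh_1(I)$ is a nonzero maximal Cohen-Macaulay $S$-module of finite injective dimension, then $I$ is minimally generated by $\height I+1$ elements.
\end{theorema}

Theorems~\ref{intro:conormal} and \ref{intro:koszul} fall short of settling the two questions. We say nothing about positive or mixed characteristic, nor about rings that are not generically Gorenstein. For radical ideals in characteristic zero, what is left of the first question is the case of curves that are not quasi-homogeneous. The second remains open when $\hh_1(I)$ is not maximal Cohen-Macaulay, and over the singular Gorenstein rings $R$ that are allowed in \cite{Gheibi/Kimura}.

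A module of finite injective dimension has the form $\omega\otimes_SP$, where $\omega$ is the canonical module and $P$ has finite projective dimension. All our arguments play such a decomposition against the action of derivations. For Theorem~\ref{intro:differentials} it is enough to use the de Rham differential; this is done in Section~\ref{se:differentials}. For the other two theorems we take the trace of the action of derivations on $P$. This produces a divergence operator on $S$, and hence a connection on $\omega$. The consequences of having a divergence are worked out in Section~\ref{se:divergence}, and they are applied in Sections~\ref{se:conormal} and \ref{se:koszul}.

\section{Canonical modules}
\label{se:canonical}

This section contains the facts on canonical modules, and on the action of derivations, that are needed later. Our basic reference is the book of Bruns and Herzog~\cite{Bruns/Herzog:1998}. Rings are commutative and noetherian.

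\begin{chunk}
\label{ch:sharp}
Let $S$ be a quotient of a regular local ring and $M$ a nonzero finitely generated $S$-module of finite injective dimension. Then $S$ is Cohen-Macaulay, by the solution to Bass' question; see \cite[\S9.6]{Bruns/Herzog:1998}. Let $\omega$ be its canonical module. By a theorem of Sharp~\cite{Sharp:1972}, the module $P=\Hom_S(\omega,M)$ has finite projective dimension and evaluation is an isomorphism
\[
\omega\otimes_SP\xrightarrow{\ \cong\ } M\,.
\]
If $M$ is maximal Cohen-Macaulay, then $M\cong\omega^r$ for some $r\ge1$.
\end{chunk}

\begin{chunk}
\label{ch:symmetric}
Let $S$ be a Cohen-Macaulay local ring with canonical module $\omega$. We say that an $S$-linear map $h\colon\omega\to S$ is \emph{symmetric} if
\[
h(u)v=h(v)u\quad\text{for all $u,v$ in $\omega$.}
\]
When $S$ is generically Gorenstein every $h$ is symmetric. Indeed, the associated primes of $\omega$ are the minimal primes of $S$, and at those primes $\omega$ is free of rank one. Generic symmetry of this kind is used in \cite[\S2]{Avramov/Buchweitz/Sega:2005} and \cite[Lemma~2.1]{Gheibi/Kimura}.
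\end{chunk}

\begin{chunk}
\label{ch:base-change}
Let $R$ be a regular local ring containing $\mathbb Q$ and $k$ an extension of its residue field. By Cohen's theorem there is a flat local map $R\to R'=k[[x_1,\dots,x_n]]$ with closed fibre $k$. When $S=R/I$ is Cohen-Macaulay, the formation of $\omega$, of $I/I^2$, and of $\hh_1(I)$ commutes with this base change. The non-Gorenstein locus of $S$ is the non-free locus of $\omega$, so its codimension does not change either.
\end{chunk}

\begin{chunk}
\label{ch:trace}
Let $\delta$ be a derivation of a ring $S$. A \emph{$\delta$-operator} on an $S$-module $P$ is an additive map $L\colon P\to P$ satisfying $L(ap)=aL(p)+\delta(a)p$. The pairs $(\delta,L)$ form an $S$-module.

Fix a resolution $0\to P_1\xrightarrow{\Phi}P_0\to P\to0$ by finite free modules, and bases for them. A $\delta$-operator $L$ lifts to one on $P_0$, which restricts to one on $P_1$. These have the form $\delta+A_0$ and $\delta+A_1$, where $\delta$ acts on coordinates and the $A_i$ are matrices. Set
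\[
\tr L=\tr A_0-\tr A_1\,.
\]
Another lifting changes $A_0$ by $\Phi C$ and $A_1$ by $C\Phi$, for some $C\colon P_0\to P_1$, so this element is well-defined. It is $S$-linear in the pair $(\delta,L)$. When $\delta=0$, its image in $S_\fp$ is the usual trace of $L_\fp$ at each prime $\fp$ where $P_\fp$ is free.
\end{chunk}

\begin{chunk}
\label{ch:lie}
Let $k$ be a field. We need the Lie derivative on the canonical module of a $k$-algebra $S$ in the following two cases:
\begin{enumerate}
\item $S$ is local and of finite rank over $k$, and $\omega=\Hom_k(S,k)$;
\item $S$ is finitely generated, positively graded, reduced, and of dimension one, and $\omega$ is the graded $k$-dual of $Q/S$, where $Q$ is obtained by inverting the homogeneous nonzerodivisors of $S$.
\end{enumerate}
Each $\delta$ in $\Der_k(S)$ acts on $S$ and, in the second case, on $Q/S$ as a finite sum of homogeneous operators. Thus in both cases one can set $L_\delta(u)=-u\circ\delta$ for $u\in\omega$. The Leibniz rule shows that $L_\delta$ is a $\delta$-operator and that
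\begin{equation}
\label{eq:lie}
L_{a\delta}=aL_\delta+\delta(a)\quad\text{for $a\in S$.}
\end{equation}

Let $M$ be an $S$-module and $P=\Hom_S(\omega,M)$. A $\delta$-operator $\theta$ on $M$ induces a $\delta$-operator $\theta^P$ on $P$, given by $\theta^P(p)=\theta\circ p-p\circ L_\delta$. From \eqref{eq:lie} one gets $(a\theta)^P=a\theta^P-\delta(a)$. If $P$ has a resolution as in \ref{ch:trace}, and $r$ is the rank of $P_0$ minus that of $P_1$, then
\begin{equation}
\label{eq:weight}
\tr\bigl((a\theta)^P\bigr)=a\tr(\theta^P)-r\,\delta(a)\,.
\end{equation}
\end{chunk}

\section{K\"ahler differentials}
\label{se:differentials}

In this section we prove Theorem~\ref{intro:differentials}. Throughout $k$ is a field of characteristic zero and $S$ is a local $k$-algebra essentially of finite type. Differentials are taken over $k$.

\begin{chunk}
\label{ch:presentation}
Write $S=R/I$, where $(R,\fn)$ is a regular local $k$-algebra essentially of finite type and $I\subseteq\fn^2$. The $R$-module $\Omega_R$ is free, and
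\[
\Omega_S=\Omega_R/N\quad\text{where}\quad N=I\Omega_R+R\,dI\subseteq\fn\Omega_R\,.
\]

We use the following well-known fact: An ideal $J\subseteq\fn$ with $dJ\subseteq J\Omega_R$ is zero. Indeed, let $x_1,\dots,x_n$ be a regular system of parameters. The $dx_i$ are part of a basis of $\Omega_R$, so there are derivations $\partial_i$ with $\partial_ix_j=\delta_{ij}$, and these preserve $J$. If $f$ is a nonzero element of $J$, of order $m\ge1$, then some $\partial_if$ has order $m-1$. So $J$ has no nonzero element of least order.
\end{chunk}

\begin{theorem}
\label{th:tensor}
If $\Omega_S\cong X\otimes_SY$, where $X$ and $Y$ are finitely generated $S$-modules that are not cyclic, then $S$ is regular.
\end{theorem}

\begin{proof}
Write $X=F/A$ and $Y=G/B$, where $F$ and $G$ are free $R$-modules with bases $\{u_i\}$ and $\{v_j\}$, and $A\subseteq\fn F$ and $B\subseteq\fn G$. Both $F\otimes_RG$ and $\Omega_R$ are minimal free covers of $\Omega_S$ over $R$. So they can be identified in such a way that
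\[
N=A\otimes_RG+F\otimes_RB\,.
\]
The forms $\eta_{ij}=u_i\otimes v_j$ are then a basis of $\Omega_R$.

Let $J$ be the smallest ideal with $N\subseteq J\Omega_R$. One has $I\subseteq J\subseteq\fn$, and $J$ is generated by the coordinates of the elements of $A$ and of $B$. For $f\in I$, $g\in R$, and $\eta\in\Omega_R$ there are equalities
\[
d(g\,df)=dg\wedge df\quad\text{and}\quad d(f\eta)=df\wedge\eta+f\,d\eta\,.
\]
Since $df$ is in $J\Omega_R$, these yield $dN\subseteq J\Omega^2_R$.

Fix an element $\sum_ia_iu_i$ of $A$. For each $j$ the form $\sum_ia_i\eta_{ij}$ is in $N$. Differentiating it, and keeping in mind that the $a_i$ are in $J$, one gets
\[
\sum_i da_i\wedge\eta_{ij}\in J\Omega^2_R\,.
\]
When $m\ne j$, the coefficient of $\eta_{lm}\wedge\eta_{ij}$ in this sum is the coefficient of $\eta_{lm}$ in $da_i$. Since $Y$ is not cyclic, for any $m$ one can choose a $j\ne m$. Thus each $da_i$ is in $J\Omega_R$.

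Since $X$ is not cyclic, the same argument applies to the coordinates of elements of $B$. We conclude that $dJ\subseteq J\Omega_R$. Hence $J=0$ by \ref{ch:presentation}, and so $I=0$.
\end{proof}

For reduced rings this has a counterpart in the derived category.

\begin{corollary}
\label{co:derived}
Assume that $S$ is reduced and not regular. If $\Omega_S\simeq X\lotimes_SY$, where $X$ and $Y$ are complexes whose total homology is finitely generated, then one of them is quasi-isomorphic to a shift of $S$.
\end{corollary}

\begin{proof}
No minimal prime $\fp$ of $S$ is maximal, so each of the fields $S_\fp$ is transcendental over $k$. Thus the support of $\Omega_S$ is $\spec S$.

By Nakayama's lemma, the lowest nonzero homology of a derived tensor product of such complexes is the tensor product of their lowest nonzero homology modules. After shifting we can thus assume that the homology of $X$ and of $Y$ starts in degree zero, and that $\Omega_S\cong\hh_0(X)\otimes_S\hh_0(Y)$. By Theorem~\ref{th:tensor} one of the factors, say $\hh_0(X)$, is cyclic. It has full support and $S$ is reduced, so $\hh_0(X)\cong S$. The truncation $X\to\hh_0(X)$ therefore splits, giving $X\simeq S\oplus X'$ with the homology of $X'$ in positive degrees. The complex $X'\lotimes_SY$ is a summand of $\Omega_S$, and its homology is in positive degrees. So it is zero, and hence so is $X'$.
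\end{proof}

It remains to exclude the possibility that $\Omega_S$ is itself the canonical module.

\begin{lemma}
\label{le:curve}
Assume that $S$ is reduced and not regular. If it is Cohen-Macaulay, then $\Omega_S$ is not a canonical module for $S$.
\end{lemma}

\begin{proof}
Suppose that it is. Then $\Omega_S$ is torsion-free of rank one, and $\Hom_S(\Omega_S,\Omega_S)=S$. The condition on the rank means that $S_\fp$ has transcendence degree one over $k$ for each minimal prime $\fp$. Thus $\dim S=1$ and the residue field of $S$ is algebraic over $k$.

Let $T$ be the normalisation of $S$. It is a finite $S$-algebra and a product of semi-local principal ideal domains. Let $t$ generate its Jacobson radical. Then $\Omega_T$ is the free $T$-module on $dt$, and $\Omega_S$ embeds in it as an $S$-submodule of finite colength. In particular $t^m\Omega_T\subseteq\Omega_S$ for $m\gg0$.

Let $C$ be the conductor of $T$ into $S$. Since $S\ne T$ one has $C\subseteq tT$. For each $j\ge0$ the differential induces a map
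\[
t^jC/t^{j+1}C\longrightarrow t^{j-1}C\,dt\big/t^jC\,dt\,.
\]
It is bijective: At each maximal ideal of $T$ it is multiplication by $\nu\,dt/t$, where $\nu\ge1$ is the order of $t^jC$ at that ideal. It follows that
\[
t^{-1}C\,\Omega_T\subseteq dC+t^m\Omega_T\subseteq\Omega_S\quad\text{for $m\gg0$.}
\]
Thus multiplication by any element of $t^{-1}C$ maps $\Omega_S$ to itself, and so $t^{-1}C\subseteq S$. This is absurd, for $t^{-1}C$ is an ideal of $T$ strictly larger than the conductor.
\end{proof}

The result below contains Theorem~\ref{intro:differentials}, since a module of finite injective dimension has finite Gorenstein injective dimension.

\begin{theorem}
\label{th:differentials}
If $S$ is reduced and $\Omega_S$ has finite Gorenstein injective dimension, then $S$ is Gorenstein.
\end{theorem}

\begin{proof}
We can assume that $S$ is not regular. Let $D$ be a dualising complex for $S$. By \cite[Theorem~4.4]{Christensen/Frankild/Holm:2006}, the hypothesis means that $\RHom_S(D,\Omega_S)$ has bounded homology and that evaluation is a quasi-isomorphism
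\[
D\lotimes_S\RHom_S(D,\Omega_S)\xrightarrow{\ \simeq\ }\Omega_S\,.
\]
By Corollary~\ref{co:derived} one of the two factors is a shift of $S$. If it were the second, then $S$ would be Cohen-Macaulay with canonical module $\Omega_S$, contrary to Lemma~\ref{le:curve}. So $D$ is a shift of $S$.
\end{proof}

\begin{chunk}
Thus if $S$ is reduced and $\Omega_S$ has finite injective dimension, then $\Omega_S$ has finite projective dimension. When $S$ is the localisation of a positively graded $k$-algebra at its homogeneous maximal ideal, this implies that $S$ is complete intersection, by Avramov and Herzog~\cite{Avramov/Herzog:1994}. When $\dim S=1$ the projective dimension is at most one, and the same conclusion holds by a theorem of Ferrand~\cite{Ferrand:1967} and Vasconcelos~\cite{Vasconcelos:1968}.
\end{chunk}

\begin{chunk}
\label{ch:example}
The ring $S=k[x,y]/(x,y)^2$ is not Gorenstein. The module $\Omega_S$ has a $k$-basis consisting of $dx$, $dy$, and $x\,dy=-y\,dx$, and the last element spans the socle. As its length is that of $S$, it is the injective hull of $k$. So Lemma~\ref{le:curve} and Theorem~\ref{intro:differentials} do not extend to non-reduced rings, although Theorem~\ref{th:tensor} applies to them.
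\end{chunk}

\section{Divergence operators}
\label{se:divergence}

In this section $k$ is a field of characteristic zero and $S$ is one of the $k$-algebras in \ref{ch:lie}. We record two ways in which a divergence operator constrains the canonical module.

\begin{chunk}
\label{ch:divergence}
A \emph{divergence} on $S$ is an additive map $\dv\colon\Der_k(S)\to S$ such that
\[
\dv(a\delta)=a\dv(\delta)+\delta(a)\quad\text{for all $a\in S$ and $\delta\in\Der_k(S)$.}
\]
Given one, set $\nabla_\delta=L_\delta-\dv(\delta)$. This is a $\delta$-operator on $\omega$ and, by \eqref{eq:lie}, it is $S$-linear in $\delta$. That is to say, $\nabla$ is a connection on $\omega$. For smooth algebras this relation between divergences and connections is classical; see Huebschmann~\cite{Huebschmann:1998}.
\end{chunk}

\begin{lemma}
\label{le:artinian}
Let $S$ be local and of finite rank over $k$, and let $\fa$ be the ideal generated by the entries of a minimal presentation matrix of $\omega$. If $S$ has a divergence, then $d\fa\subseteq\fa\,\Omega_{S/k}$.
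\end{lemma}

\begin{proof}
Set $\Omega=\Omega_{S/k}$. Since $S=\Hom_S(\omega,\omega)$ one has $\Der_k(S)\cong\Hom_S(\Omega\otimes_S\omega,\omega)$. Matlis duality thus yields an isomorphism
\[
\Omega\otimes_S\omega\xrightarrow{\ \cong\ }\Hom_S(\Der_k(S),\omega)\,,\quad\text{where}\quad da\otimes u\mapsto(\delta\mapsto\delta(a)u)\,.
\]
Let $\nabla u$ be the element of $\Omega\otimes_S\omega$ corresponding to the map $\delta\mapsto\nabla_\delta(u)$. Then $\nabla$ is additive and $\nabla(au)=a\nabla u+da\otimes u$.

Let $u_1,\dots,u_s$ be minimal generators of $\omega$. Applying $\nabla$ to a relation $\sum a_iu_i=0$ shows that $\sum da_i\otimes u_i$ is in $\fa(\Omega\otimes_S\omega)$. Since the $u_i$ form a basis of $\omega/\fa\omega$ over $S/\fa$, each $da_i$ is in $\fa\Omega$. The elements $a_i$ that arise in this way generate $\fa$.
\end{proof}

Eriksen and Gustavsen~\cite{Eriksen/Gustavsen:2008} prove that a monomial curve is Gorenstein when its canonical module has an integrable connection. The following is a version for curves with several branches.

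\begin{lemma}
\label{le:level}
Let $S$ be finitely generated, positively graded, reduced, and of dimension one. If $S$ has a divergence, then $\omega$ is generated in a single degree.
\end{lemma}

\begin{proof}
Let $\fm$ be the homogeneous maximal ideal. The space $\omega/\fm\omega$ is dual to the socle $(S:_Q\fm)/S$ of $Q/S$, so it suffices to prove that this socle lies in a single degree.

Let $E$ be the Euler derivation and $\phi$ a homogeneous element of $S:_Q\fm$. Since $E(S)\subseteq\fm$, the map $\phi E$ is a derivation of $S$. For a homogeneous nonzerodivisor $a\in\fm$, computing $\dv(a\phi E)$ in two ways gives
\[
a\dv(\phi E)+\phi E(a)=a\phi\dv(E)+E(a\phi)\,.
\]
Therefore $\dv(\phi E)=\phi\dv(E)+(\deg\phi)\phi$. Let $\gamma\in k$ be the constant term of $\dv(E)$. As $\phi\fm\subseteq S$, the element $(\gamma+\deg\phi)\phi$ is in $S$. Hence $\phi\in S$ unless $\deg\phi=-\gamma$.
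\end{proof}

\section{Conormal modules}
\label{se:conormal}

This section contains the proof of Theorem~\ref{intro:conormal}. There are two ingredients besides Lemma~\ref{le:level}. The first is that $\omega$ has an element that is a minimal generator at every prime.

\begin{proposition}
\label{pr:basic}
Let $R=k[[x_1,\dots,x_n]]$, with $k$ algebraically closed of characteristic zero, and let $I$ be a nonzero ideal such that $(S,\fm)=R/I$ is Cohen-Macaulay and generically Gorenstein. Assume $I/I^2\cong\omega\otimes_SP$ for a finitely generated $S$-module $P$.

There is then a nonzero linear form $\lambda$ on $\omega/\fm\omega$ with the following property: If $e\in\omega$ and $\lambda(e)\ne0$, then $e\notin\fp\omega_\fp$ for each $\fp$ in $\spec S$.
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_s$ and $p_1,\dots,p_r$ be minimal generators of $\omega$ and of $P$, and let $f_{ij}\in I$ represent $u_i\otimes p_j$. These elements generate $I$. A partial derivative $\partial$ induces an $S$-linear map $I/I^2\to S$, and $h(u)=\partial(u\otimes p_j)$ is symmetric, by \ref{ch:symmetric}. Tensoring the equality $h(u_i)u_l=h(u_l)u_i$ with $p_m$ gives
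\begin{equation}
\label{eq:wronskian}
f_{lm}\,\partial f_{ij}-f_{im}\,\partial f_{lj}\in I^2\quad\text{for all $i,j,l,m$.}
\end{equation}

Let $X\to\spec R$ be the blow-up of $I$ and $Z$ its closed fibre, with the reduced structure. The $f_{ij}$ embed $Z$ in the projective space of $s\times r$ matrices over $k$.

Fix a point $z\in Z$, not necessarily closed, and a complete discrete valuation ring $V$ dominating $\mathcal O_{X,z}$. One can write $V=K[[t]]$ with $K$ a field containing $k$. Let $\sigma\colon R\to V$ be the induced local map, and $IV=t^aV$; then $a\ge1$. Set
\[
F_{ij}=\sigma(f_{ij})=c_{ij}t^a+\text{terms of higher order}\,.
\]
The matrix $(c_{ij})$ gives homogeneous coordinates for $z$.

Let $\mathsf D$ be either $d/dt$ or $t^{-1}D$, where $D$ is a $k$-linear derivation of $K$ acting on the coefficients of power series. In either case the elements $\mathsf D(\sigma x_q)$ are in $V$, because $\sigma x_q\in tV$. The chain rule reads
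\[
\mathsf D(\sigma f)=\sum_q\mathsf D(\sigma x_q)\,\sigma(\partial f/\partial x_q)\,,
\]
so \eqref{eq:wronskian} yields $F_{lm}\mathsf DF_{ij}-F_{im}\mathsf DF_{lj}\in t^{2a}V$. The vanishing of the coefficient of $t^{2a-1}$, for the two kinds of $\mathsf D$, gives
\[
a(c_{lm}c_{ij}-c_{im}c_{lj})=0\quad\text{and}\quad c_{lj}Dc_{ij}-c_{ij}Dc_{lj}=0\,,
\]
where in the second equality we have taken $m=j$. The first says that $(c_{ij})$ has rank one. The second says that the ratios of the entries in a nonzero column are annihilated by every $k$-linear derivation of $K$. They are thus algebraic over $k$, and hence in $k$.

Therefore $Z$ consists of matrices of rank one, and the morphism $Z\to\mathbb P^{s-1}_k$ that takes a matrix to its column space sends every point to a closed point. So it is constant on each irreducible component. Since $R$ is normal, $Z$ is connected by Zariski's theorem~\cite[III.11.3]{Hartshorne:1977}. The morphism is thus constant, with value $(\lambda_1:\dots:\lambda_s)$, say. Define $\lambda$ by $\lambda(u_i)=\lambda_i$.

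Suppose $e=\sum b_iu_i$, with $b_i\in R$, satisfies $\lambda(e)\ne0$. View the elements $g_j=\sum_ib_if_{ij}$ of $I$ as sections of $\mathcal O_X(1)$. A point of $Z$ has coordinates of the form $(\lambda_i\beta_j)$, and the values there of these sections are $\lambda(e)\beta_j$, which are not all zero. Since $X$ is proper over the local scheme $\spec R$, the $g_j$ have no common zero on $X$. Given $\fp$ in $\spec S$, choose a point $x\in X$ above it. The map
\[
\omega\otimes_SP\otimes_S\kappa(x)\cong I\otimes_R\kappa(x)\longrightarrow\mathcal O_X(1)\otimes\kappa(x)
\]
is nonzero on some $e\otimes p_j$, and hence $e\notin\fp\omega_\fp$.
\end{proof}

The second ingredient is a divergence. The integer $c+1$ in its construction is the one that annihilates the canonical class in \cite[Theorem~C]{Gheibi/Kimura}.

\begin{proposition}
\label{pr:graded}
Let $R=k[x_1,\dots,x_n]$ be a positively graded polynomial ring over a field of characteristic zero, and $I$ a homogeneous radical ideal such that $S=R/I$ has dimension one. If the localisation of $I/I^2$ at the homogeneous maximal ideal has finite injective dimension, then $S$ is Gorenstein.
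\end{proposition}

\begin{proof}
We can assume $I\ne0$. Set $M=I/I^2$ and $P=\Hom_S(\omega,M)$. These modules are graded, so \ref{ch:sharp} implies that $M\cong\omega\otimes_SP$ and that $P$ has a graded free resolution of length at most one. Both properties survive extension of the field, and $S$ stays reduced, so we can assume that $k$ is algebraically closed. At each minimal prime of $S$ the modules $M$ and $P$ are free of rank $c=n-1$.

Let $\mathcal D$ be the module of $k$-linear derivations of $R$ that preserve $I$. The natural map $\mathcal D\to\Der_k(S)$ is surjective. Its kernel is generated, as a group, by the derivations $f\partial_i$, where $f\in I$ and $\partial_i=\partial/\partial x_i$. Each $\delta\in\mathcal D$ acts on $M$, and the action is $R$-linear in $\delta$. With notation as in \ref{ch:lie}, define an additive map $\Delta\colon\mathcal D\to S$ by
\[
\Delta(\delta)=\sum_i\partial_i(\delta x_i)-\tr(\delta^P)\,.
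\]
From \eqref{eq:weight} one gets
\[
\Delta(a\delta)=a\Delta(\delta)+(c+1)\delta(a)\quad\text{for $a\in R$.}
\]
The derivation $\delta=f\partial_i$ induces zero on $S$ and on $\omega$. On $M$ it induces the linear map $g\mapsto\partial_i(g)f$, whose trace at each minimal prime of $S$ is $\partial_if$. As $S$ is reduced, $\tr(\delta^P)=\partial_if$ and hence $\Delta(f\partial_i)=0$. We conclude that $\Delta/(c+1)$ induces a divergence on $S$.

By Lemma~\ref{le:level}, the module $\omega$ is generated by one graded component $W$, which we identify with $\omega/\fm\omega$. Let $\lambda$ be the linear form on $W$ obtained by applying Proposition~\ref{pr:basic} to the completion of $S$, and let $\fp$ be a minimal prime of $S$. The kernel $W_\fp$ of the map $W\to\omega_\fp$ is contained in $\Ker\lambda$. On the other hand, since $k$ is algebraically closed the homogeneous localisation of $S$ at $\fp$ has the form $k[t,t^{-1}]$, and that of $\omega$ is free of rank one over it. So the codimension of $W_\fp$ in $W$ is at most one, and hence $W_\fp=\Ker\lambda$.

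Since $\omega$ is torsion-free, the intersection of the spaces $W_\fp$ is zero. Thus $\lambda$ is injective, and $\omega$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:conormal}]
We can assume $I\ne0$, and then $S$ is Cohen-Macaulay, by \ref{ch:sharp}.

First we verify that $S_\fp$ is Gorenstein for each prime $\fp$ of height at most one. Finite injective dimension is preserved by localisation and by completion. So for this step we can assume that $(R,\fn)$ is a power series ring and that $S$ is the completion of a reduced one-dimensional graded algebra $k[y]/J$, where $y=y_1,\dots,y_n$ and $J\subseteq(y)^2$.

If $I$ is not contained in $\fn^2$, then some partial derivative induces a surjection $I/I^2\to S$. In that case $S$ is a summand of $I/I^2$, and so it is Gorenstein. Suppose $I\subseteq\fn^2$. Since the characteristic is zero, the inclusion of $k$ in $S$ lifts to $R$. Lifting also the $y_i$ gives a map $k[[y]]\to R$ compatible with the surjections onto $S$. It is bijective on residue fields and on cotangent spaces, so it is an isomorphism. Thus $I/I^2$ is the completion of $J/J^2$, and Proposition~\ref{pr:graded} yields that $S$ is Gorenstein.

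We return to the ring $S$ in the statement, now known to be Gorenstein in codimension one. One has $I/I^2\cong\omega\otimes_SP$ by \ref{ch:sharp}. To prove that $S$ is Gorenstein we can, by \ref{ch:base-change}, assume that $R$ is a power series ring over an algebraically closed field. Let $e\in\omega$ be an element provided by Proposition~\ref{pr:basic}. The map $S\to\omega$ taking $1$ to $e$ is bijective at each prime of height at most one; in particular, it is injective. Its source and target are maximal Cohen-Macaulay, so each associated prime of its cokernel has height at most one. The cokernel is therefore zero.

As $S$ is Gorenstein, $I/I^2$ has finite projective dimension over $S$. It remains to apply the theorem of Briggs~\cite{Briggs:2022}, see also \cite[Theorem~B]{Briggs/Iyengar:2023}: An ideal of finite projective dimension in a local ring is generated by a regular sequence when its conormal module has finite projective dimension.
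\end{proof}

\begin{corollary}
\label{co:examples}
Let $R$ be a regular local ring containing $\mathbb Q$, and assume that $S=R/I$ is one of the following:
\begin{enumerate}
\item a normal ring, or an excellent seminormal ring;
\item a local ring of an affine semigroup algebra over a field;
\item a local ring of a finite union of linear subspaces of an affine space, with its reduced structure.
\end{enumerate}
If $I/I^2$ has finite injective dimension, then $I$ is generated by a regular sequence.
\end{corollary}

\begin{proof}
These rings are reduced, so it suffices to check that $S_\fp$ is a quasi-homogeneous curve when $\fp$ has height one and $S_\fp$ is singular.

(1) When $S$ is normal there is no such prime. In the seminormal case the maximal ideal of $S_\fp$ is the Jacobson radical of its normalisation. So the completion of $S_\fp$ has the form $K+\prod_itK_i[[t]]$, for finite extensions $K_i$ of a field $K$.

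(2) The prime $\fp$ is generated by the monomials outside some facet. The support function of that facet defines a non-negative grading, and $\fp$ is the ideal of elements of positive degree. Inverting the nonzero elements of degree zero gives a positively graded algebra over a field whose local ring at the homogeneous maximal ideal is $S_\fp$.

(3) The prime $\fp$ is the generic point of the intersection of the subspaces that pass through it. So $S_\fp$ is the local ring at the origin of a union of lines, defined over the function field of that intersection.
\end{proof}

\section{Koszul homology}
\label{se:koszul}

In this section we prove Theorem~\ref{intro:koszul}. The divergence is now built from derivations of the Koszul complex, and it is defined on artinian reductions of $S$.

\begin{chunk}
Let $f=f_1,\dots,f_m$ be elements of a ring $R$, and $S=R/(f)$. We write $e_1,\dots,e_m$ for the standard basis in degree one of the Koszul complex on $f$, and $\hh_1(f)$ for its first homology. Taking the coefficient of $e_l$ in a cycle defines an $S$-linear map
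\[
\iota_l\colon\hh_1(f)\longrightarrow S\,.
\]
Given an isomorphism $\hh_1(f)\cong\omega^r$, each $\iota_l$ has $r$ components, and these are maps $\omega\to S$.
\end{chunk}

\begin{proposition}
\label{pr:koszul}
Let $R=k[[x_1,\dots,x_n]]$, with $k$ of characteristic zero, and assume that $S=R/(f)$ is artinian. If there is an isomorphism $\hh_1(f)\cong\omega^r$, with $r\ge2$, for which the components of all the $\iota_l$ are symmetric, then $S$ has a divergence.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the $R$-module of pairs $\theta=(\delta,B)$, where $\delta\in\sum_iR\partial_i$ and $B=(b_{jl})$ is an $m\times m$ matrix over $R$, such that
\[
\delta(f_l)=\sum_jb_{jl}f_j\quad\text{for each $l$.}
\]
The natural map $\mathcal E\to\Der_k(S)$ is surjective. Setting $\theta(e_l)=\sum_jb_{jl}e_j$ extends $\delta$ to a derivation of the Koszul complex that commutes with the differential. So $\theta$ acts on $\hh_1(f)$ by a $\delta$-operator, and the action is $R$-linear in $\theta$. The module $P=\Hom_S(\omega,\hh_1(f))$ is free of rank $r$. Define an additive map $\Delta\colon\mathcal E\to S$ by
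\[
\Delta(\theta)=\sum_i\partial_i(\delta x_i)-\tr B+\tr(\theta^P)\,.
\]
By \eqref{eq:weight} one has
\[
\Delta(a\theta)=a\Delta(\theta)+(1-r)\delta(a)\quad\text{for $a\in R$.}
\]
It thus suffices to prove that $\Delta$ vanishes on the kernel of $\mathcal E\to\Der_k(S)$, for then $\Delta/(1-r)$ induces a divergence.

That kernel consists of the pairs with $\delta\in\sum_i(f)\partial_i$. The map $\Delta$ is $R$-linear on it, and it is generated by elements of the following two kinds.

The first kind has $\delta=f_j\partial_i$ and $\theta(e_l)=(\partial_if_l)e_j$ for all $l$. If $z=\sum_la_le_l$ is a cycle, then differentiating $\sum_la_lf_l=0$ gives
\[
\theta(z)=\sum_lf_j(\partial_ia_l)e_l+\sum_la_l(\partial_if_l)e_j=\sum_l(\partial_ia_l)(f_je_l-f_le_j)\,.
\]
This is a boundary, so $\theta^P=0$. Hence $\Delta(\theta)=\partial_if_j-\partial_if_j=0$.

The second kind has $\delta=0$; it takes one basis element $e_l$ to a cycle $z$, and the others to zero. Then $\tr B=\iota_l(z)$ in $S$, and $\theta$ acts on $\hh_1(f)$ by $w\mapsto\iota_l(w)z$. Let $h_1,\dots,h_r$ be the components of $\iota_l$ and $(v_1,\dots,v_r)\in\omega^r$ the class of $z$. The $q$th diagonal entry of this endomorphism of $\omega^r$ is the map
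\[
u\longmapsto h_q(u)v_q=h_q(v_q)u\,,
\]
where the equality holds because $h_q$ is symmetric. So $\tr(\theta^P)=\sum_qh_q(v_q)=\iota_l(z)$, and again $\Delta(\theta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:koszul}]
Let $f=f_1,\dots,f_m$ be a minimal generating set of $I$. By \ref{ch:sharp}, the ring $S$ is Cohen-Macaulay and $\hh_1(f)\cong\omega^r$ with $r\ge1$. By \ref{ch:base-change} we can assume $R=k[[x_1,\dots,x_n]]$. We use twice the following theorem of Gulliksen~\cite[Proposition~1.4.9]{Gulliksen/Levin:1969}: An ideal of finite projective dimension in a local ring is generated by a regular sequence if its first Koszul homology is free over the quotient ring.

At a minimal prime of $S$ the module $\hh_1(f)$ is free of rank $r$. It is the direct sum of a free module and the first Koszul homology of a minimal generating set of the localised ideal. So that ideal is generated by a regular sequence, and therefore $r=m-\height I$. It remains to prove that $r=1$.

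Assume $r\ge2$. The ring $S$ is not Gorenstein, since otherwise $\hh_1(f)$ would be free, and then zero. Thus $\omega$ needs $s\ge2$ generators. Let $\fa$ be the ideal generated by the entries of its minimal presentation matrix, so that $\omega/\fa\omega$ is free of rank $s$ over $S/\fa$. As $\omega$ is cyclic at the minimal primes, $\fa$ is not nilpotent. Hence there is a prime $\fp$ with $\dim S/\fp=1$ that does not contain $\fa$. The normalisation of $S/\fp$ has the form $V=K[[t]]$, with $K$ a finite extension of $k$. Let $\sigma\colon S\to V$ be the natural map, and write $\fa V=t^bV$; then $b\ge1$.

Choose elements $y$ of $R$ that form a system of parameters for $S$ and satisfy $\sigma(y)\subseteq t^{b+1}V$. Set $\overline S=S/yS$; its canonical module is $\overline\omega=\omega/y\omega$. As $y$ is a regular sequence on $S=\hh_0(f)$, the natural map is an isomorphism
\[
\overline\omega^{\,r}\cong\hh_1(f)/y\hh_1(f)\xrightarrow{\ \cong\ }\hh_1(f,y)\,.
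\]
Under it, the maps $\iota$ attached to the elements of $y$ are zero, and those attached to $f$ are the reductions of the ones over $S$. Their components are therefore symmetric, by \ref{ch:symmetric}. Proposition~\ref{pr:koszul} yields a divergence on $\overline S$, and then Lemma~\ref{le:artinian} gives
\[
d(\fa\overline S)\subseteq\fa\,\Omega_{\overline S/k}\,.
\]
Consequently each $k$-linear derivation from $\overline S$ to a module annihilated by $\fa$ vanishes on $\fa\overline S$. By the choice of $y$, the assignment $a\mapsto d\sigma(a)/dt$ defines such a derivation $\overline S\to V/t^bV$. However $\sigma(a)$ has order $b$ for some $a\in\fa$, and its derivative has order $b-1$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asgharzadeh}
M.~Asgharzadeh, \emph{Notes on modules of finite injective dimension}, preprint, arXiv:2301.01105.

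\bibitem{Avramov/Buchweitz/Sega:2005}
L.~L.~Avramov, R.-O.~Buchweitz, and L.~M.~\c{S}ega, \emph{Extensions of a dualizing complex by its ring: commutative versions of a conjecture of Tachikawa}, J. Pure Appl. Algebra \textbf{201} (2005), 218--239.

\bibitem{Avramov/Herzog:1994}
L.~L.~Avramov and J.~Herzog, \emph{Jacobian criteria for complete intersections. The graded case}, Invent. Math. \textbf{117} (1994), 75--88.

\bibitem{Briggs:2022}
B.~Briggs, \emph{Vasconcelos' conjecture on the conormal module}, Invent. Math. \textbf{227} (2022), 415--428.

\bibitem{Briggs/Iyengar:2023}
B.~Briggs and S.~B.~Iyengar, \emph{Rigidity properties of the cotangent complex}, J. Amer. Math. Soc. \textbf{36} (2023), 291--310.

\bibitem{Bruns/Herzog:1998}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge Stud. Adv. Math., vol.~39, Cambridge Univ. Press, 1998.

\bibitem{Christensen/Frankild/Holm:2006}
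L.~W.~Christensen, A.~Frankild, and H.~Holm, \emph{On Gorenstein projective, injective and flat dimensions---a functorial description with applications}, J. Algebra \textbf{302} (2006), 231--279.

\bibitem{Eriksen/Gustavsen:2008}
E.~Eriksen and T.~S.~Gustavsen, \emph{Connections on modules over singularities of finite CM representation type}, J. Pure Appl. Algebra \textbf{212} (2008), 1561--1574.

\bibitem{Ferrand:1967}
D.~Ferrand, \emph{Suite r\'eguli\`ere et intersection compl\`ete}, C. R. Acad. Sci. Paris S\'er. A \textbf{264} (1967), 427--428.

\bibitem{Gheibi/Kimura}
M.~Gheibi and K.~Kimura, \emph{On injective dimension of the conormal module}, preprint, arXiv:2610.04031.

\bibitem{Gulliksen/Levin:1969}
T.~H.~Gulliksen and G.~Levin, \emph{Homology of local rings}, Queen's Papers in Pure and Appl. Math., vol.~20, Queen's University, Kingston, 1969.

\bibitem{Hartshorne:1977}
R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math., vol.~52, Springer, 1977.

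\bibitem{Holanda/Miranda-Neto}
R.~Holanda and C.~B.~Miranda-Neto, \emph{Vanishing of (co)homology, freeness criteria, and the Auslander-Reiten conjecture for Cohen-Macaulay rings}, preprint, 2022.

\bibitem{Huebschmann:1998}
J.~Huebschmann, \emph{Lie-Rinehart algebras, Gerstenhaber algebras and Batalin-Vilkovisky algebras}, Ann. Inst. Fourier \textbf{48} (1998), 425--440.

\bibitem{Kunz:1974}
E.~Kunz, \emph{Almost complete intersections are not Gorenstein rings}, J. Algebra \textbf{28} (1974), 111--115.

\bibitem{Sharp:1972}
R.~Y.~Sharp, \emph{Finitely generated modules of finite injective dimension over certain Cohen-Macaulay rings}, Proc. London Math. Soc. (3) \textbf{25} (1972), 303--328.

\bibitem{Vasconcelos:1968}
W.~V.~Vasconcelos, \emph{A note on normality and the module of differentials}, Math. Z. \textbf{105} (1968), 291--293.

\bibitem{Vasconcelos:1978}
W.~V.~Vasconcelos, \emph{On the homology of $I/I^2$}, Comm. Algebra \textbf{6} (1978), 1801--1809.

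\end{thebibliography}

\end{document}
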